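\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{result}{Result}

\begin{document}
\title{Complete Phase Structure of Four Dimensional Einstein Gauss Bonnet Black Holes With Barrow Entropy in a Cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The static black holes of four dimensional Einstein Gauss Bonnet gravity are placed in an isothermal cavity, with electric charge and a cosmological constant of either sign. Their quasilocal energy is shown to obey a linear differential inequality, from which a maximum principle determines the phase diagram. This works for every Barrow index $0\le\delta\le1$, for the Wald entropy, and for their mixtures and logarithmic corrections. At most three black holes share a temperature, the specific heat diverges at most twice, and there is at most one transition between black holes. This transition is of first order exactly when $\delta$ exceeds a threshold, and its coexistence gap widens strictly with $\delta$. For $\Lambda\le0$ there is at most one critical cavity radius, which is bounded in closed form for $\Lambda=0$. For neutral black holes with Barrow entropy, a single Hawking-Page transition always pre-empts the small/large transition. The classification extends to all Lovelock orders with nonnegative couplings when $\Lambda\ge0$. A cubic example shows that this extension fails for $\Lambda<0$.
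\end{abstract}

{\small\noindent Keywords : Einstein Gauss Bonnet black holes, Barrow entropy, Canonical ensemble, Phase transitions}

\section{Introduction}

A black hole carries an entropy and a temperature, and changes of its mass obey the laws of thermodynamics \cite{BCH,Hawking}. It can therefore have phases. Davies observed that the specific heat of a charged or rotating black hole diverges and changes sign at a certain radius \cite{Davies}. Such a Davies point marks a turning point of the family of equilibria, and it need not be a phase transition \cite{KOK}. To decide whether a transition occurs, one needs an ensemble whose free energy has a minimum. A negative cosmological constant \cite{HP} or a wall at fixed temperature \cite{York,BBWY} can supply one.

Barrow proposed that quantum gravity makes the horizon fractal \cite{Barrow}. In Planck units, a horizon of radius $r$ then has the entropy
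\begin{equation}\label{SB}
S_B=(\pi r^2)^{1+\delta/2},\qquad 0\le\delta\le1 .
\end{equation}
A separate modification is four dimensional Einstein Gauss Bonnet (4DEGB) gravity \cite{GL,HKMP,LuPang}. Its coupling $\alpha$ gives even a neutral black hole two horizons.

Biswas and Pal combined the two for the neutral, asymptotically flat solution \cite{BP}. They noted that the product of the two horizon entropies is independent of the mass. From plots at three values of $\alpha$, they inferred a first order transition at strong coupling and a second order one at weak coupling. They also suggested that fractalization acts as a catalyst of the transition. As we recall in Section 3, the free energy of that system is unbounded below, so these questions need a different ensemble.

Several neighbouring cases have been studied. In anti-de Sitter space, van der Waals behaviour is known for 4DEGB black holes with Wald entropy \cite{WeiLiu} and for charged Einstein black holes with Barrow entropy \cite{Ladghami}. Barrow entropy has also been applied to the thermodynamic topology of 4DEGB black holes \cite{GP}, to higher dimensional Gauss Bonnet black holes \cite{ShiCheng}, and to the BTZ black hole in a cavity \cite{BTZ}. The small/large transition of charged Einstein black holes in a cavity is described in \cite{CV,Lundgren,SM}, and its higher dimensional Gauss Bonnet analogue in \cite{WYY}. The closest cavity study is that of Marks, Simovic and Mann \cite{MSM}, who explored de Sitter 4DEGB black holes numerically, without fractalization. Recent classification schemes take the number of extrema of the temperature as their input \cite{ZWZZ}. To our knowledge, no bound on this number has been proved for 4DEGB black holes in a cavity, with any entropy.

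In this article we prove the sharp bound and derive the phase diagram from it. The proof holds simultaneously for all allowed couplings, charges, cosmological constants and cavity radii, and for a class of entropies containing those of Barrow and Wald. The new ingredient is the identity (\ref{identity}) for the quasilocal energy. It yields the classification (Result 1) and a precise form of the catalyst statement (Result 2). We then find the critical cavity radius (Result 3), settle the neutral case (Result 4), and treat all Lovelock orders (Result 5).

Section 2 describes the black holes and the ensemble. Section 3 contains the thermodynamic analysis. The last section discusses the results and their limits.

\section{4D Einstein Gauss Bonnet Gravity Black Holes in a Cavity}

We set $G_N=c=\hbar=k_B=1$. The radial coordinate is $\rho$, and $r$ always denotes the event horizon radius. The static solution of mass $M=m/2$ and charge $Q$ is \cite{Fernandes,KZ}
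\begin{equation}
ds^2=-f\,dt^2+\frac{d\rho^2}{f}+\rho^2d\Omega^2,\qquad f=1-\rho^2\psi(\rho),
\end{equation}
\begin{equation}\label{field}
h(\psi)=\frac{m}{\rho^3}-\frac{Q^2}{\rho^4}+\frac{\Lambda}{3},\qquad h(\psi)=\psi+\alpha\psi^2 ,
\end{equation}
on the branch $dh/d\psi>0$, which has an Einstein limit. We assume
\begin{equation}\label{range}
\alpha\ge0,\qquad b\equiv\alpha+Q^2>0,\qquad \epsilon\equiv1+\tfrac43\alpha\Lambda\ge0,\qquad 4b\Lambda<1 .
\end{equation}
The third condition says that a vacuum exists, and the fourth that a black hole exists.

Throughout, a prime denotes a derivative with respect to $x=\ln r$, and a subscript $r$ denotes $d/dr$. The condition $f(r)=0$ gives
\begin{equation}\label{mass}
m(r)=r+\frac br-\frac{\Lambda r^3}{3},\qquad m'=r-\frac br-\Lambda r^3 .
\end{equation}
Nonextremal event horizons have $m'>0$. They fill an interval $r_e<r<r_N$. The extremal radius $r_e$ is a simple zero of $m'$. The upper end $r_N$ is the Nariai radius if $\Lambda>0$, and is infinite otherwise.

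On this interval $\Lambda r^2<1$, so $mr-Q^2=r^2+\alpha-\Lambda r^4/3>0$. It follows that
\begin{equation}\label{xi}
\left(\frac{dh}{d\psi}\right)^2=\epsilon+\frac{4\alpha(m\rho-Q^2)}{\rho^4}>0\qquad(\rho\ge r),
\end{equation}
and the exterior has no branch singularity. Equation (\ref{field}) also gives
\begin{equation}\label{diff}
m(\rho)-m(r)=\rho^3\left[h(\rho^{-2})-h(\psi(\rho))\right],
\end{equation}
so that $f(\rho)>0$ exactly when $m(\rho)>m(r)$.

Now enclose the black hole by a wall at $\rho=R$. A black hole fits inside if $R>r_e$ and $m(R)>m(r_e)$, which we assume. We leave out the single degenerate value $R=r_N$. The allowed horizon radii then form the interval
\begin{equation}
I=(r_e,r_*),\qquad m(r_*)=m(R),\qquad r_e<r_*<r_N .
\end{equation}
If $R<r_N$, then $r_*=R$. If $R>r_N$, then $r_*$ is the horizon radius at which the cosmological horizon reaches the wall.

Let $u=f(R)$, and let $\xi$, $h_2$, $h_3$ be the first three derivatives of $h$ at $\psi(R)$. Thus $\xi=1+2\alpha(1-u)/R^2$. At fixed $R$ and $Q$, equation (\ref{field}) gives
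\begin{equation}\label{du}
du=-\frac{dm}{R\xi}.
\end{equation}
The Hawking temperature satisfies $dM=T_H\,dS_W$, with the Wald entropy $S_W=\pi r^2+4\pi\alpha\ln r+{\rm const}$ \cite{CCO,Fernandes}. A thermometer on the wall reads $T_H/\sqrt u$. The first law at the wall therefore fixes the quasilocal energy up to a constant:
\begin{equation}\label{energy}
dE=\frac{dM}{\sqrt u},\qquad E=E_0-\left(R+\frac{2\alpha}{R}\right)\sqrt u+\frac{2\alpha}{3R}\,u^{3/2}.
\end{equation}
For $\alpha=0$ this is York's energy \cite{York,BBWY}. Equation (\ref{energy}) defines the energy of our ensemble.

\section{Thermodynamics of Confined 4DEGB Black Holes for Fractalized Entropy}

As in \cite{BP}, we keep the geometry unchanged and let the chosen entropy $S(r)$ determine the temperature through the first law. The temperature, the specific heat, and the free energy in a bath at temperature $\tau$ are
\begin{equation}\label{TCF}
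T=\frac{E'}{S'}=\frac{m'}{2\sqrt u\,S'},\qquad C=\frac{E'}{T'},\qquad {\cal F}_\tau=E-\tau S .
\end{equation}
Equilibria are the solutions of $T=\tau$. The preferred black hole is the global minimum of ${\cal F}_\tau$ on $I$.

It is useful to look first at the setting of \cite{BP}, namely $Q=\Lambda=0$, $R=\infty$ and $S=S_B$. There $T\propto(r^2-\alpha)r^{-3-\delta}$. For every $\alpha>0$ this has exactly one maximum, at
\begin{equation}\label{Davies}
r^2=\frac{3+\delta}{1+\delta}\,\alpha .
\end{equation}
The coupling only sets the scale, so it cannot change the order of a transition. Moreover, $M-\tau S_B\to-\infty$ at large $r$, and no state is globally stable. A wall removes this runaway and makes $\alpha/R^2$ a true parameter.

We call a smooth entropy \emph{admissible} if, on the closure of $I$,
\begin{equation}\label{adm}
S'>0,\qquad S'''\ge2S'',\qquad S''''-4S'''+3S''\le0 .
\end{equation}
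For $S=r^n$ with $n>0$, the last two conditions read $n\ge2$ and $(n-1)(n-3)\le0$. With $n=2+\delta$, this is exactly Barrow's range. These two conditions are preserved under positive linear combinations. They are unaffected by adding $\gamma\ln r+{\rm const}$, and they also hold for $-r^s$ with $s<0$. Hence the Wald entropy is admissible. So is any positive mixture of Barrow entropies with a logarithmic correction of either sign, provided that $S'>0$.

For every admissible entropy, (\ref{TCF}) shows that $T>0$ on $I$ and that
\begin{equation}\label{ends}
T\to0\quad(r\to r_e),\qquad T\to\infty\quad(r\to r_*).
\end{equation}

\paragraph{An identity for the energy.} Introduce
\begin{equation}\label{defs}
p=\frac{m''}{m'},\qquad v=-\frac{u'}{2u}=\frac{m'}{2R\xi u},\qquad k=\frac{\xi'}{\xi}=\frac{h_2m'}{R^3\xi^2},\qquad j=\frac{h_3m'^2}{R^6\xi^3}.
\end{equation}
Here $v>0$ and $k\ge0$. In 4DEGB gravity $j=0$, but we keep $j$ for later use. Differentiation gives
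\begin{equation}
v'=v(p+2v-k),\qquad k'=k(p-2k)+j .
\end{equation}
Write $\mu_i=m^{(i)}/m'$ and $e_i=E^{(i)}/E'$, so that $p'=\mu_3-p^2$. The function $g=u^{-1/2}$ satisfies
\begin{gather*}
g'/g=v,\qquad g''/g=v(p+3v-k),\\
g'''/g=v\left(\mu_3+9pv+15v^2-3pk-9vk+3k^2-j\right).
\end{gather*}
Applying the Leibniz rule to $2E'=m'g$, we obtain
\begin{align}
D\equiv e_2&=p+v,\label{e2}\\
e_3&=\mu_3+v(3D-k),\label{e3}\\
e_4&=\mu_4+v\left(4\mu_3+3p^2+18pv+15v^2-6pk-9vk+3k^2-j\right)\nonumber\\
&=\mu_4+v\left[4e_3+3(D-k)^2+vk-j\right].\label{e4}
\end{align}
The last step eliminates $p$ and $\mu_3$ by (\ref{e2}) and (\ref{e3}). Now define the linear operator
\begin{equation}
{\cal L}Z=Z''-4Z'+3Z-4v\,(Z'-2Z).
\end{equation}
Equations (\ref{e2})--(\ref{e4}) combine into
\begin{equation}\label{identity}
\boxed{\;\frac{{\cal L}E''}{E'}=\sigma+v\left[3\left(D-k-\frac23\right)^2+\frac53+vk-j\right],\qquad \sigma=\frac{m''''-4m'''+3m''}{m'}\;}
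\end{equation}
A term $r^s$ in $m$ contributes $s^2(s-1)(s-3)r^s$ to $\sigma m'$. The Einstein term ($s=1$) and the cosmological term ($s=3$) therefore drop out, which is why the sign of $\Lambda$ does not matter. What remains is $\sigma=8b/(rm')>0$. Thus ${\cal L}E''>0$, while (\ref{adm}) gives ${\cal L}S''\le0$. For every $\tau>0$ we conclude that
\begin{equation}\label{ineq}
{\cal L}Z_\tau>0,\qquad Z_\tau\equiv E''-\tau S''=\left[(T-\tau)S'\right]' .
\end{equation}

We use (\ref{ineq}) through the classical one dimensional maximum principle \cite{PW}. The function $U=e^{-2x}Z_\tau$ satisfies $U''-4vU'>U$, so it has no nonnegative local maximum. Suppose that $U(x_0)=0$ and $U'(x_0)\ge0$. Then $U$ is positive just to the right of $x_0$, because $U''(x_0)>0$ if $U'(x_0)=0$. It cannot return to zero without passing through a positive maximum. The same argument applies to the left. Hence, at any zero $x_0$ of $Z_\tau$,
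\begin{equation}\label{maxp}
\begin{aligned}
Z_\tau'(x_0)\ge0\ &\Longrightarrow\ Z_\tau>0\ \text{ for all }x>x_0,\\
Z_\tau'(x_0)\le0\ &\Longrightarrow\ Z_\tau>0\ \text{ for all }x<x_0 .
\end{aligned}
\end{equation}

We also need $E''>0$, and we show the stronger statement $D>1$. Convexity of $h$ and (\ref{diff}) give $m(R)-m\ge R\xi u$, that is,
\begin{equation}\label{vlow}
v\ge\frac{m'}{2\,[m(R)-m]} .
\end{equation}
For $\Lambda\le0$ we have $m''-m'=2b/r-2\Lambda r^3>0$, so already $p>1$. For $\Lambda>0$, put $m_N=m(r_N)\ge m(R)$. Then (\ref{vlow}) implies
\begin{equation}\label{Gamma}
D-1\ge\frac{r\,\Gamma}{2m_r(m_N-m)},\qquad \Gamma=2(m_N-m)m_{rr}+m_r^2 .
\end{equation}
Since $\Gamma(r_N)=0$ and $\Gamma_r=2(m_N-m)m_{rrr}<0$ on $(r_e,r_N)$, we have $\Gamma>0$ on $I$. So $D>1$ in this case too.

\paragraph{Temperature and specific heat.} Let $x_1$ be a stationary point of $T$, and put $\tau_1=T(x_1)$. By (\ref{ineq}), at this point
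\begin{equation}\label{stat}
Z_{\tau_1}=0,\qquad Z_{\tau_1}'=S'T'',\qquad S''=E''/\tau_1>0 .
\end{equation}
If also $T''(x_1)=0$, then $S'T'''=Z_{\tau_1}''={\cal L}Z_{\tau_1}>0$ there.

Suppose that two stationary points $x_1<x_2$ satisfy $T''(x_1)\ge0\ge T''(x_2)$, and put $\tau_2=T(x_2)$. Then (\ref{maxp}) gives
\[
0<Z_{\tau_1}(x_2)=(\tau_2-\tau_1)S''(x_2),\qquad 0<Z_{\tau_2}(x_1)=(\tau_1-\tau_2)S''(x_1).
\]
This is impossible, because both values of $S''$ are positive by (\ref{stat}).

Now take a stationary point with $T''\ge0$. Just to its right $T'>0$. The next zero of $T'$ would have $T''\le0$, which we have excluded. So this point is the last stationary point. In the same way, a stationary point with $T''\le0$ is the first one. A degenerate stationary point is therefore the only stationary point. If there is no degenerate one, there is at most one maximum and at most one minimum, in that order. By (\ref{ends}), either both occur or neither does.

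\paragraph{Free energy.} Since ${\cal F}_\tau'=(T-\tau)S'$, equation (\ref{ends}) shows that ${\cal F}_\tau$ attains its minimum inside $I$. If $T$ is increasing, the minimizer is unique and varies continuously with $\tau$. At a degenerate stationary point, $T-T_c\propto(x-x_c)^3$ to leading order, so $C\propto|T-T_c|^{-2/3}$.

Otherwise $T$ has a maximum at $r_1$ and a minimum at $r_2>r_1$. For $T(r_2)<\tau<T(r_1)$, the free energy has two local minima, a small and a large black hole. Their difference satisfies
\begin{equation}
\Delta(\tau)={\cal F}_{\rm large}-{\cal F}_{\rm small}=\int_{\rm small}^{\rm large}(T-\tau)\,dS,\qquad \frac{d\Delta}{d\tau}=S_{\rm small}-S_{\rm large}<0 .
\end{equation}
The integral is positive at $\tau=T(r_2)$ and negative at $\tau=T(r_1)$. Hence $\Delta$ has exactly one zero. We have proved the following.

\begin{result}
Under the assumptions of Section 2, and for any admissible entropy, the family of black holes is of exactly one of three types.
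\begin{enumerate}
\item[(I)] The specific heat is positive and finite everywhere. There is no transition between black holes.
\item[(II)] The specific heat is positive and finite except at one critical point, where it diverges as $|T-T_c|^{-2/3}$. The transition there is continuous.
\item[(III)] The specific heat has exactly two poles $r_1<r_2$, and its signs are $+,-,+$. There is exactly one transition between black holes. It is of first order and joins radii $r_s<r_1$ and $r_l>r_2$. The radii that minimize ${\cal F}_\tau$ for some $\tau$ are exactly those outside $(r_s,r_l)$.
\end{enumerate}
In particular, at most three black holes share a temperature. There is no triple point or reentrant transition among black holes, and $C$ never changes sign at a globally stable state.
\end{result}

\paragraph{Dependence on the Barrow index.} For $S=S_B$ and $n=2+\delta$,
\begin{equation}\label{TD}
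T'/T=D-n .
\end{equation}
The function $D$ does not depend on $\delta$. It tends to $+\infty$ at both ends of $I$, since $p\to\infty$ at $r_e$ and $v\to\infty$ at $r_*$. So it has a minimum, and we define
\begin{equation}
\delta_c=\min_I D-2 .
\end{equation}
By (\ref{TD}), the type is decided by the sign of $\delta-\delta_c$. The unstable interval $(r_1,r_2)=\{D<n\}$ grows strictly at both ends as $\delta$ increases.

The coexisting radii can be compared by a supporting line argument, of the kind used in the theory of ensemble equivalence \cite{CETT}. Take $\delta_c<\delta_1<\delta_2$. The corresponding entropies obey $S_2=S_1^{\theta}$ with $\theta>1$. Let $r_0$ minimize $E-\tau S_2$. By strict convexity, for every $r\ne r_0$,
\[
E(r)-E(r_0)\ge\tau\,[S_2(r)-S_2(r_0)]>\tau\theta S_1(r_0)^{\theta-1}\,[S_1(r)-S_1(r_0)] .
\]
So $r_0$ is the \emph{unique} minimizer for $S_1$ at some positive temperature. It therefore lies outside the closed interval $[r_s,r_l]$ of $\delta_1$. This holds for every $r_0$ outside the open interval $(r_s,r_l)$ of $\delta_2$. Hence the first interval is contained in the second.

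\begin{result}
For Barrow entropy with $0\le\delta\le1$, the system is of type I, II or III according as $\delta<\delta_c$, $\delta=\delta_c$ or $\delta>\delta_c$. In type III, the radii $r_s$ and $r_1$ decrease strictly with $\delta$, while $r_2$ and $r_l$ increase strictly.
\end{result}

\paragraph{Dependence on the cavity radius.} Let $\Lambda\le0$, so that $I=(r_e,R)$, and let $S$ be admissible for all $r\ge r_e$. At fixed $r$, the wall enters $T'/T=p+v-S''/S'$ only through
\[
v=\frac{m'}{2N},\qquad N=R\xi u .
\]
We show that $N$ increases with $R$. For $\alpha=0$ this is clear, since then $N=m(R)-m$. For $\alpha>0$, put
\[
a=\alpha/R^2,\qquad \beta=1+2a,\qquad \omega=3\epsilon+4\alpha Q^2/R^4\ge0 .
\]
Equations (\ref{mass}) and (\ref{xi}) give
\[
2\alpha N=R^3\xi(\beta-\xi),\qquad R\,\partial_R\xi^2=\omega-3\xi^2,\qquad 4a\,m_r(R)=(3-2a)\beta-\omega .
\]
Therefore
\begin{equation}
\partial_RN=\frac{(3-2a)\xi+\omega(\beta/\xi-2)}{4a}=\frac{\xi}{\beta}\,m_r(R)+\frac{\omega(\beta-\xi)^2}{4a\beta\xi}>0 .
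\end{equation}
As $I$ also grows with $R$, the quantity $\min_I(T'/T)$ decreases strictly with $R$. It is continuous, because $T'/T$ diverges at both ends of $I$ locally uniformly in $R$; at the upper end this follows from (\ref{vlow}). It is positive for $R$ near $r_e$, because $p\to\infty$ there. It thus has at most one zero $R_c$, and we put $R_c=\infty$ if it has none. For Barrow entropy, (\ref{TD}) shows that a finite $R_c$ decreases strictly with $\delta$.

To locate $R_c$ for Barrow entropy, write (\ref{diff}) as $m(R)-m=Ru(\xi+\beta)/2$. This gives
\begin{equation}\label{N}
N=\frac{2\xi}{\xi+\beta}\,[m(R)-m]=m(R)-m-\frac{\alpha u^2}{R}.
\end{equation}
The first form shows that $N\to\infty$ as $R\to\infty$. This includes $\epsilon=0$, where $\xi\sim R^{-3/2}$ and $m(R)\sim R^3$. So $v\to0$, and $R_c$ is finite exactly when $p<n$ somewhere. Since
\[
m''-nm'=(3-n)|\Lambda|r^3-(n-1)r+(n+1)\,b/r ,
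\]
this is the discriminant condition (\ref{finite}) below. A negative value of this expression always has $r>r_e$, because $m''>0$.

Now let $\Lambda=0$. Then $p=m/m'>1$ and $m^2-m'^2=4b$. By (\ref{N}), the inequality $D<n$ holds exactly when $p<n$ and
\begin{equation}\label{Phi}
m(R)-\frac{\alpha u^2}{R}>\Phi\equiv m+\frac{m'}{2(n-p)}=\sqrt b\;\frac{2p+(n-p)^{-1}}{\sqrt{p^2-1}} .
\end{equation}
The function $\Phi$ diverges at $p=1$ and at $p=n$. Its only stationary point is $p=(2n^2+1)/(3n)$, where it takes its minimum value $K_\delta\sqrt b$, with
\begin{equation}
K_\delta=\frac{(n^2+2)\sqrt{4n^2-1}}{(n^2-1)^{3/2}},\qquad n=2+\delta .
\end{equation}
Since $0<u<1$, the left side of (\ref{Phi}) lies between $R+Q^2/R$ and $R+b/R$. Type III therefore requires $R+b/R>K_\delta\sqrt b$. Conversely, suppose that $R+Q^2/R>K_\delta\sqrt b$. The minimizer of $\Phi$ then has $m<\Phi<m(R)$, so it belongs to $I$, and it satisfies (\ref{Phi}).

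\begin{result}
Let $\Lambda\le0$, and let the entropy be admissible for all $r\ge r_e$. There is a unique $R_c\in(r_e,\infty]$ such that the system is of type I, II or III according as $R<R_c$, $R=R_c$ or $R>R_c$. For Barrow entropy, $R_c$ is finite exactly when
\begin{equation}\label{finite}
4(1-\delta)(3+\delta)\,|\Lambda|\,(\alpha+Q^2)<(1+\delta)^2 ,
\end{equation}
and it then decreases strictly with $\delta$. For $\Lambda=0$,
\begin{equation}\label{bounds}
R_c+\frac{Q^2}{R_c}\ \le\ K_\delta\sqrt{\alpha+Q^2}\ \le\ R_c+\frac{\alpha+Q^2}{R_c}.
\end{equation}
\end{result}

All three types thus occur, so the bounds in Result 1 are attained. For $\alpha=0$ the two sides of (\ref{bounds}) coincide and determine $R_c$ exactly. Setting also $\delta=0$ recovers the known Reissner-Nordstr\"om value $|Q|/R_c=\sqrt5-2$ \cite{CV,Lundgren}. For the neutral black hole of \cite{BP}, equation (\ref{bounds}) gives
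\[
2+\sqrt5\le\frac{R_c}{\sqrt\alpha}\le2\sqrt5\quad(\delta=0),\qquad\quad 2.47<\frac{R_c}{\sqrt\alpha}<2.88\quad(\delta=1).
\]

\paragraph{Competition with the empty cavity.} At fixed $Q\ne0$ the empty cavity is not in the ensemble. At $Q=0$ it is, and it must be compared with the black holes. Take $Q=0$, $S=S_B$, and $\Lambda$ of either sign. We choose $E_0$ so that the empty cavity has zero energy and zero free energy:
\begin{equation}\label{Eint}
E=\int_0^m\frac{d\tilde m}{2\sqrt{u(\tilde m)}} .
\end{equation}
Let $u_0$ and $\xi_0\ge0$ be the values of $u$ and $\xi$ at $m=0$, and define
\[
\eta=\frac{m'}{m},\qquad \Pi=\frac{m}{2\sqrt u\,E},\qquad w=\frac{E'}{E}=\eta\,\Pi .
\]
By (\ref{xi}) and (\ref{du}), $u$ is a decreasing convex function of the mass. Monotonicity gives $\Pi>1$. Bounding $u$ from above by its chord in (\ref{Eint}) gives $E\ge m/(\sqrt{u_0}+\sqrt u)$, that is, $\sqrt{u_0/u}\ge2\Pi-1$. Equation (\ref{field}) gives
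\[
m=\tfrac12R(u_0-u)(\xi+\xi_0)\ge\tfrac12R(u_0-u)\,\xi .
\]
Inserting these bounds in (\ref{defs}), we find
\begin{equation}
v\ge\frac\eta4\left(\frac{u_0}{u}-1\right)\ge\eta\,\Pi(\Pi-1)=\frac{w^2}{\eta}-w .
\end{equation}
Next, $m''-4m'+3m=8\alpha/r>0$ gives $p>4-3/\eta$. Adding the two estimates and using $\eta<w$, we obtain
\begin{equation}\label{Dw}
D>4-w+\frac{w^2-3}{\eta}>4-\frac3w\qquad\text{whenever }w\ge2 .
\end{equation}

The equilibrium free energy is $F=E-TS_B=E\,(1-w/n)$. If $F\le0$, then $w\ge n$. Equation (\ref{Dw}) then gives $D>4-3/n\ge n$, where the last step uses $2\le n\le3$. So $F\le0$ implies $T'>0$, and hence $F'=-S_BT'<0$.

By (\ref{ends}), $F$ is positive near $r_e$ and tends to $-\infty$ at $r_*$. It therefore has exactly one zero $r_{HP}$. From that point on, $T$ increases monotonically to infinity. In type III this forces $r_{HP}>r_2$, so every small black hole has $F>0$.

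\begin{result}
Let $Q=0$ and $S=S_B$ with $0\le\delta\le1$, and include the empty cavity. For all allowed $\alpha$, $\Lambda$ and $R$ there is exactly one equilibrium transition. It is a first order Hawking-Page transition, at $\tau=T(r_{HP})$, from the empty cavity to a black hole of positive specific heat. The transitions of types II and III take place at $F>0$, between metastable states. In particular, the empty cavity, a small black hole and a large black hole never form a triple point.
\end{result}

\paragraph{Higher curvature orders.} The regularized Lovelock black holes \cite{KZ} obey (\ref{field}) with
\begin{equation}
h(\psi)=\psi+\sum_{i\ge2}\alpha_i\psi^i,\qquad m(r)=r^3h(r^{-2})+\frac{Q^2}{r}-\frac{\Lambda r^3}{3}.
\end{equation}
Infinite series of this form describe regular black holes \cite{BCH2,BCHM}. For example, $h=\psi/(1-\alpha\psi)$ gives the Hayward metric.

Let $\alpha_i\ge0$ and $\Lambda\ge0$. Assume that $m'$ changes from negative to positive at some $r_e$, with $r_e^{-2}$ inside the disc of convergence of $h$. The function
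\[
\frac{m'}{r}=1-\Lambda r^2-\frac{Q^2}{r^2}-\sum_{i\ge2}(2i-3)\,\alpha_ir^{2-2i}
\]
is strictly concave in $x$, so $r_N$ and $I$ are defined as in Section 2. We again define the energy by $dE=dM/\sqrt u$. The Wald entropy obeys $S_W'=2\pi\big(r^2+\sum_i i\alpha_ir^{4-2i}\big)$, so it is admissible.

The function $h$ is increasing and convex for $\psi\ge0$, and $m_{rrr}<0<m_{rr}+2\Lambda r$. The proof of $D>1$ is therefore unchanged. The identity (\ref{identity}) was derived for general $h$. To obtain ${\cal L}E''>0$, it remains to show that $vj\le\sigma+v^2k$.

These quantities are dimensionless, so we may set $R=1$. Then $r<1$, and $\psi\equiv\psi(R)$ satisfies
\[
h(\psi)=r^3h(r^{-2})+Q^2(r^{-1}-1)+\tfrac13\Lambda(1-r^3)\ge h(r).
\]
Hence $0<m'\le r\le\psi<1$ and $\xi\ge1$. We also have
\[
\sigma m'\ge\sum_i4i(i-1)(2i-3)^2\alpha_ir^{3-2i},\qquad h_2=\sum_ii(i-1)\,\alpha_i\psi^{i-2}.
\]
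The Cauchy-Schwarz inequality now gives
\begin{align*}
\xi\sqrt{\sigma k}=\sqrt{\sigma m'h_2}&\ge\sum_i2i(i-1)(2i-3)\,\alpha_i\,r^{(3-2i)/2}\psi^{(i-2)/2}\\
&\ge\sum_ii(i-1)(i-2)\,\alpha_i\psi^{i-1}=\psi^2h_3\ge m'^2h_3=\xi^3j .
\end{align*}
Therefore $\sigma+v^2k\ge2v\sqrt{\sigma k}\ge vj$. Inequality (\ref{ineq}) holds, and the proofs of Results 1 and 2 apply as written.

For $\Lambda<0$ this extension is false. Take $Q=0$, $\delta=1$ and the cubic theory
\[
h=\tfrac13\left[(1+\psi)^3-1\right]+\nu\psi^3,\qquad\text{that is,}\qquad \alpha_2=1,\quad\alpha_3=\tfrac13+\nu .
\]
For $\nu>0$ we have $dh/d\psi>0$ on the whole real line, so there is no branch singularity, and (\ref{ends}) holds. Fix $\Lambda$ by requiring $\psi(R)=-1$ when $r=3$. This is the linear equation $-\Lambda/3=\frac13+\nu+m(3)/R^3$.

First put $\nu=0$ and let $R\to\infty$. Then $\Lambda\to-1$ and $r_e\to1$. Since $(1+\psi(R))^3=3[m(r)-m(3)]/R^3$, we have $u/R^2\to1$ at fixed $r$. So $RT$ tends to a positive multiple of $1+r^{-2}-r^{-4}-r^{-6}$, which decreases strictly for $r>\sqrt3$. We can thus fix $R>4$ so large that $r_e<2$ and $T(2)>T(3)>T(4)$, where the argument of $T$ is $r$.

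These inequalities persist for small $\nu>0$. At $r=3$ we have $\xi=3\nu$ and $u=1+R^2$, so $v\to\infty$ as $\nu\to0$. For small $\nu>0$, therefore, $T'>0$ at $r=3$. The equation $T=T(3)$ then has the root $r=3$, and a further root in each of $(r_e,2)$, $(2,3)$, $(3,4)$ and $(4,R)$.

\begin{result}
For $\Lambda\ge0$, Results 1 and 2 hold for every finite or infinite Lovelock series with nonnegative couplings and an extremal radius as above. For $\Lambda<0$, a cubic theory with positive couplings can have five black holes at one temperature.
\end{result}

\section{Brief Discussion and Conclusion}

We have determined the canonical phase diagram of static 4DEGB black holes in a cavity. The identity (\ref{identity}) limits the temperature to one maximum followed by one minimum. Charge, a cosmological constant, a fractal horizon and a logarithmic correction can move the small/large transition or remove it. No combination of them can produce a second one. A richer diagram needs an ingredient outside our assumptions. Examples are the Born-Infeld field, for which triple points are known \cite{BI}, and the cubic term with $\Lambda<0$ considered above.

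The results also settle the questions raised in \cite{BP}. Without a wall, the specific heat diverges once for every $\alpha>0$, and this divergence is the end of a metastable branch. With a wall, and for $Q=\Lambda=0$, the order of the small/large transition is decided by $\alpha/R^2$. It is of first order at weak coupling, continuous at exactly one coupling, and absent at strong coupling. For these neutral black holes it takes place between metastable states, and the equilibrium transition is the Hawking-Page one.

Fractalization is indeed a catalyst, in the following sense. Raising $\delta$ can create the small/large transition and can never destroy it. It strictly lowers the radius at which the small black hole gives way, and for $\Lambda\le0$ it lowers the critical cavity radius. The statement should be made in terms of radii, because it can fail for entropies. At $\alpha=1$, for example, the entropy at the point (\ref{Davies}) rises from $3\pi$ at $\delta=0$ to $(2\pi)^{3/2}$ at $\delta=1$.

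The scope of the analysis is as follows. Stability means thermodynamic stability within the static, spherically symmetric family. For $\Lambda>0$ we do not include configurations whose only horizon is the cosmological one. Barrow entropy is imposed without back reaction on the metric, and the additional temperature corrections considered in \cite{BP} are not treated. Finally, our energy is the one fixed by the first law (\ref{energy}). The energy in \cite{MSM} contains terms in the scalar field of the Horndeski formulation, which is normalized there to vanish at the horizon. That work uses a different free energy, so the triple point it reports does not conflict with Result 4.

\end{document}
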